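\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\h}{\mathcal H}
\newcommand{\ee}{\mathrm e}
\newcommand{\gradH}{\nabla_{\!\mathcal H}}

\title[A short proof of the sub-Riemannian LDP]{A short proof of the large deviations principle for sub-Riemannian random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordina, Melcher, Mikulincer and Wang proved a Cram\'er-type large deviations principle for random walks with horizontal increments on Carnot groups. We give a short, self-contained proof in which both bounds come from expanding a single step of the walk and applying the Fenchel--Young inequality. No earlier large deviations theorem is used, and the only assumption needed is that the moment generating function of the increments is finite everywhere.
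\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

Cram\'er's theorem gives a large deviations principle (LDP) for averages of i.i.d.\ random vectors, with the Legendre transform of their logarithmic moment generating function as the rate function. It has counterparts for random walks on nilpotent Lie groups \cite{BC}, on nilpotent covering graphs \cite{Tanaka}, on Riemannian manifolds \cite{KRV} and on general Lie groups \cite{Versendaal}. The subject of this note is the sub-Riemannian version due to Gordina, Melcher, Mikulincer and Wang \cite{GMMW}, which we prove directly from the definitions.

The setting is a Carnot group $G$ of step $r$, with identity $e$. Thus $G$ is a connected and simply connected Lie group whose Lie algebra splits as $\mathfrak g=V_1\oplus\dots\oplus V_r$, where $[V_1,V_i]=V_{i+1}$ and $V_{r+1}=\{0\}$. The first layer $\h:=V_1$ carries an inner product $\langle\cdot,\cdot\rangle$ with norm $|\cdot|$. Write $L_g$ for left translation by $g$. An absolutely continuous path $\gamma$ in $G$ is \emph{horizontal} when its velocity, translated to the identity,
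\[
c_\gamma(t):=(L_{\gamma(t)^{-1}})_\ast\gamma'(t),
\]
belongs to $\h$ for almost every $t$.

Let $X,X_1,X_2,\dots$ be i.i.d.\ random vectors in $\h$, and consider the walk $S_n:=\exp(X_1)\cdots\exp(X_n)$. For $a>0$ the dilation $D_a$ is the automorphism of $G$ whose differential multiplies $V_i$ by $a^i$. We are interested in the law $\mu_n$ of
\begin{equation}\label{e.walk}
D_{\frac1n}S_n=\exp(X_1/n)\cdots\exp(X_n/n).
\end{equation}
For $\lambda,v\in\h$ put
\[
\Lambda(\lambda):=\log\E\big[\ee^{\langle\lambda,X\rangle}\big],
\qquad
\Lambda^\ast(v):=\sup_{\lambda\in\h}\big(\langle\lambda,v\rangle-\Lambda(\lambda)\big).
\]

\begin{theorem}\label{t.main}
Let $G$ be a Carnot group of any step, and suppose that $\Lambda$ is finite on $\h$. Then $\{\mu_n\}_{n=1}^\infty$ satisfies the LDP with the good rate function
\[
J(g):=\inf\left\{\int_0^1\Lambda^\ast(c_\gamma(t))\,dt:\ \gamma\text{ horizontal},\ \gamma(0)=e,\ \gamma(1)=g\right\}.
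\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{GMMW}. There $X$ is also required to be centered, to be sub-Gaussian if $r=2$, and to be standard Gaussian or bounded if $r\geqslant3$.
\end{remark}

For Gaussian increments one recovers the formula of \cite{GMMW} in terms of the Carnot--Carath\'eodory distance $\rho_{cc}$, the infimum of the lengths $\int_0^1|c_\gamma(t)|\,dt$ of horizontal paths joining two points.

\begin{corollary}\label{c.gauss}
If $X$ is a standard Gaussian vector in $\h$, then $\{\mu_n\}_{n=1}^\infty$ satisfies the LDP with $J(g)=\frac12\rho_{cc}^2(e,g)$.
\end{corollary}

The idea of the proof is to let a horizontal path move alongside the walk. When the walk is at $x$ and the path is at $h$, we measure their separation by $f(xh^{-1})$, where $f$ is a smooth cutoff function. The horizontal gradients of this expression in $x$ and in $h$ are opposite vectors, say $p$ and $-p$. On the exponential scale, one step of the walk adds $\Lambda(p)/n$ to it. Moving the path with velocity $v$ for time $1/n$ adds $-\langle p,v\rangle/n$ and costs $\Lambda^\ast(v)/n$. The total is
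\[
\frac1n\big(\Lambda(p)-\langle p,v\rangle+\Lambda^\ast(v)\big).
\]
This is nonnegative for every $v$, which gives the lower bound. It is zero for $v=\nabla\Lambda(p)$, which gives the upper bound.

Two approaches have been used before on groups. The first cuts the walk into blocks and replaces each block by the exponential of the sum of its increments. Versendaal \cite{Versendaal} did this for bounded increments on Lie groups. In \cite{GMMW} the resulting error is expanded by the Baker--Campbell--Hausdorff formula and estimated separately for each of the three classes of distributions, after which the rate function is identified by approximating paths.

The second approach, taken by Baldi and Caramellino \cite{BC}, transfers a path-space LDP from Euclidean space to the group. Kifer and Zeitouni \cite{KZ} give a very short transfer of this kind for iterated sums of bounded processes, with the path-space LDP as a hypothesis. For i.i.d.\ increments that input is Mogulskii's theorem, whose usual proof combines Cram\'er's theorem, a projective limit and exponential tightness \cite[Section 5.1]{DZ}. The transfer then needs an estimate of its own, because on a non-abelian group the endpoint is not a continuous function of the driving path in the uniform norm.

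The argument below uses no blocks, commutator expansions, contraction principle, change of measure or law of large numbers. It does not use Cram\'er's theorem either, which it reproves when $G=\R^d$. Our contribution is this proof; in view of \cite{BC}, we claim no priority for the weaker hypothesis in Theorem~\ref{t.main}.

Several of the ingredients come from elsewhere. The expansion of one step is the computation of the nonlinear generator in the method of Feng and Kurtz \cite{FK}. Kraaij, Redig and Versendaal \cite{KRV} applied that method to geodesic random walks, and their proof is the closest to ours in spirit. It concludes through a comparison principle for viscosity solutions and the general theory of \cite{FK}, where we use two elementary inductions. The function $f(xh^{-1})$ plays the part of the penalty in the doubling of variables of Crandall and Lions \cite{CL}. Steering an auxiliary path by the gradient of a penalty resembles the ``control with a guide'' of Krasovskii and Subbotin \cite{KS}, which is used for Markov games in \cite{Averboukh}. Lemma~\ref{l.good} is a standard application of Tonelli's direct method.

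Section~\ref{s.background} fixes notation and shows that $J$ is a good rate function. All of the probability is in Section~\ref{s.LDP}.

\section{Background and setup}\label{s.background}

\subsection{Large deviations principles}

\begin{definition}
A function $J:G\to[0,\infty]$, not identically infinite, is a \emph{good rate function} if all the sets $\{J\leqslant a\}$, $0\leqslant a<\infty$, are compact. Probability measures $\mu_n$ on $G$ satisfy the \emph{LDP} with rate function $J$ if
\[
\liminf_{n\to\infty}\frac1n\log\mu_n(O)\geqslant-\inf_OJ
\quad\text{and}\quad
\limsup_{n\to\infty}\frac1n\log\mu_n(F)\leqslant-\inf_FJ
\]
for every open set $O$ and every closed set $F$.
\end{definition}

These notions depend only on the topology of $G$. We use the manifold topology, which is also the one induced by $\rho_{cc}$ or by any other homogeneous distance \cite[Section 5.15]{BLU}.

From now on $\Lambda$ is finite on $\h$. Bounding $|X|$ by a multiple of the largest absolute value of its coordinates shows that $\E[\ee^{c|X|}]<\infty$ for every $c$. Hence $\Lambda$ is smooth, and it is convex by H\"older's inequality. As a supremum of affine functions, $\Lambda^\ast$ is convex and lower semicontinuous, and $\Lambda^\ast\geqslant-\Lambda(0)=0$. The Fenchel--Young inequality reads
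\begin{equation}\label{e.FY}
\Lambda(\lambda)-\langle\lambda,v\rangle+\Lambda^\ast(v)\geqslant0,
\quad\text{with equality if }v=\nabla\Lambda(\lambda).
\end{equation}
The inequality is the definition of $\Lambda^\ast$. The equality holds because a critical point of a concave function is a maximum.

\subsection{Horizontal paths in Carnot groups}

Extend the inner product from $\h$ to $\mathfrak g$, and let $\rho$ be the resulting left-invariant Riemannian distance. A left-invariant metric is complete, so closed $\rho$-balls are compact. The \emph{horizontal gradient} $\gradH\varphi:G\to\h$ of $\varphi\in C^\infty(G)$ is defined by
\[
\langle\gradH\varphi(x),v\rangle=\frac{d}{ds}\Big|_{s=0}\varphi(x\exp(sv)),\qquad v\in\h.
\]
Along a horizontal path, for $s\leqslant t$, we have $\rho(\gamma(s),\gamma(t))\leqslant\int_s^t|c_\gamma(\tau)|\,d\tau$ and the chain rule
\begin{equation}\label{e.chain}
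\varphi(\gamma(t))-\varphi(\gamma(s))=\int_s^t\langle\gradH\varphi(\gamma(\tau)),c_\gamma(\tau)\rangle\,d\tau.
\end{equation}
Conversely, suppose that a continuous path satisfies \eqref{e.chain} for all $\varphi,s,t$ with some $u\in L^1([0,1],\h)$ in place of $c_\gamma$. Taking coordinate functions for $\varphi$ shows that the path is horizontal and that $c_\gamma=u$.

\begin{notation}
For $0\leqslant t\leqslant1$, let $\Gamma_t$ be the set of horizontal paths $\gamma:[0,t]\to G$ starting at $e$. The \emph{action} of $\gamma\in\Gamma_t$ is
\[
A(\gamma):=\int_0^t\Lambda^\ast(c_\gamma(s))\,ds.
\]
Thus $J(g)=\inf\{A(\gamma):\gamma\in\Gamma_1,\ \gamma(1)=g\}$.
\end{notation}

\begin{lemma}\label{l.good}
For each $0\leqslant a<\infty$, the paths in $\bigcup_{t\leqslant1}\Gamma_t$ of action at most $a$ stay in a common compact set. Moreover, $J$ is a good rate function.
\end{lemma}

\begin{proof}
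For $R>0$ let $m(R):=\max_{|\lambda|\leqslant R}\Lambda(\lambda)\geqslant0$. By \eqref{e.FY} we have $R|v|\leqslant\Lambda^\ast(v)+m(R)$. So for every measurable set of times $E$,
\begin{equation}\label{e.UI}
\int_E|c_\gamma(s)|\,ds\leqslant\frac{A(\gamma)+m(R)|E|}{R}.
\end{equation}
Taking $R=1$ confines the paths of action at most $a$ to the closed ball of radius $a+m(1)$ about $e$.

Now let $g_j$ be a sequence in $\{J\leqslant a\}$, and choose $\gamma_j\in\Gamma_1$ ending at $g_j$ with $A(\gamma_j)\leqslant a+1/j$. By \eqref{e.UI} with $R$ large, the $c_{\gamma_j}$ are uniformly integrable, and therefore the $\gamma_j$ are equicontinuous. By the Arzel\`a--Ascoli and Dunford--Pettis theorems we may pass to a subsequence along which $\gamma_j\to\gamma$ uniformly and $c_{\gamma_j}\to u$ weakly in $L^1$. Since $\gradH\varphi(\gamma_j)\to\gradH\varphi(\gamma)$ uniformly, \eqref{e.chain} passes to the limit. Hence $\gamma\in\Gamma_1$ and $c_\gamma=u$.

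The functional $w\mapsto\int_0^1\Lambda^\ast(w(s))\,ds$ on $L^1$ is lower semicontinuous by Fatou's lemma. Being convex, it is also weakly lower semicontinuous. Thus $A(\gamma)\leqslant a$, and the subsequence of $g_j$ converges to $\gamma(1)\in\{J\leqslant a\}$. Finally, $J$ vanishes at $\exp(\nabla\Lambda(0))$ by \eqref{e.FY}, so it is not identically infinite.
\end{proof}

\section{Large deviations}\label{s.LDP}

For a bounded Borel function $\varphi$ on $G$, define
\[
T_n\varphi(x):=\frac1n\log\E\big[\ee^{n\varphi(x\exp(X/n))}\big].
\]
The operator $T_n$ preserves order and commutes with adding constants. By \eqref{e.walk} and independence, its $n$th iterate satisfies
\begin{equation}\label{e.iterate}
T_n^n\varphi(e)=\frac1n\log\int_G\ee^{n\varphi}\,d\mu_n.
\end{equation}
We estimate one application of $T_n$ in Section~\ref{ss.step}, and iterate the estimate in Section~\ref{ss.LDP}.

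\subsection{One step of the walk}\label{ss.step}

\begin{notation}
Given $f\in C^\infty(G)$ which is constant outside a compact set, we write
\[
f_h(x):=f(xh^{-1}),\qquad p(x,h):=\gradH f_h(x),\qquad x,h\in G.
\]
\end{notation}

Replacing $h$ by $h\exp(sv)$ in $xh^{-1}$ has the same effect as replacing $x$ by $x\exp(-sv)$. So the horizontal gradient of $h\mapsto f_h(x)$ is $-p(x,h)$, and for every horizontal path \eqref{e.chain} gives
\begin{equation}\label{e.path}
f_{\gamma(t)}(x)=f_{\gamma(s)}(x)-\int_s^t\langle p(x,\gamma(\tau)),c_\gamma(\tau)\rangle\,d\tau.
\end{equation}
The next lemma is the matching formula for a step of the walk.

\begin{lemma}\label{l.step}
Let $K\subset G$ be compact. Then $p$ and $\Lambda\circ p$ are bounded and Lipschitz on $G\times K$ with respect to $\rho$. Moreover, uniformly in $(x,h)\in G\times K$,
\begin{equation}\label{e.step}
T_nf_h(x)=f_h(x)+\frac1n\Lambda(p(x,h))+O(n^{-2}).
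\end{equation}
\end{lemma}

\begin{proof}
If $f$ is constant outside the compact set $Q$, then $p(x,h)=0$ unless $x\in Qh$. Take $\chi\in C_c^\infty(G)$ equal to $1$ on $K$. The smooth map $\chi(h)p(x,h)$ has compact support in $G\times G$, so it is bounded by some $C$ and is $C$-Lipschitz. Since $\Lambda$ is smooth, the first assertion follows.

For $(x,h)\in G\times K$, compare $V:=\langle p(x,h),X\rangle$ with
\[
U:=n\big(f_h(x\exp(X/n))-f_h(x)\big)=\int_0^1\langle p(x\exp(sX/n),h),X\rangle\,ds.
\]
We have $|U|,|V|\leqslant C|X|$ and $|U-V|\leqslant C|X|^2/n$. Therefore
\[
\big|\E[\ee^U]-\E[\ee^V]\big|\leqslant\frac Cn\,\E\big[|X|^2\ee^{C|X|}\big].
\]
Both expectations on the left are at least $\E[\ee^{-C|X|}]>0$, so their logarithms differ by $O(1/n)$. Dividing by $n$ gives \eqref{e.step}.
\end{proof}

\subsection{LDP for the random walk}\label{ss.LDP}

Theorem~\ref{t.main} follows from Lemma~\ref{l.good} and the next two propositions.

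\begin{prop}[Lower bound]\label{p.lower}
If $O\subset G$ is open and $\gamma\in\Gamma_1$ ends at a point $g\in O$, then
\[
\liminf_{n\to\infty}\frac1n\log\mu_n(O)\geqslant-A(\gamma).
\]
\end{prop}

\begin{proof}
We may assume that $A(\gamma)$ is finite, and fix $a>A(\gamma)$. Choose a smooth $f:G\to[-a,0]$ with $f(e)=0$ and $f=-a$ outside a compact subset of $Og^{-1}$. Put $t_k:=k/n$.

Apply Lemma~\ref{l.step} with $K=\gamma([0,1])$. As $\gamma$ is uniformly continuous, $\Lambda(p(x,\gamma(s)))$ varies by $o(1)$ over $s\in[t_{k-1},t_k]$, uniformly in $x\in G$ and $1\leqslant k\leqslant n$. With the same uniformity, \eqref{e.step}, \eqref{e.path} and then \eqref{e.FY} give
\begin{align*}
T_nf_{\gamma(t_k)}(x)&-f_{\gamma(t_{k-1})}(x)\\
&=\int_{t_{k-1}}^{t_k}\Big(\Lambda(p(x,\gamma(s)))-\langle p(x,\gamma(s)),c_\gamma(s)\rangle\Big)\,ds+o(1/n)\\
&\geqslant-\int_{t_{k-1}}^{t_k}\Lambda^\ast(c_\gamma(s))\,ds+o(1/n).
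\end{align*}
Using this for $k=n,\dots,1$ yields $T_n^nf_g(e)\geqslant f(e)-A(\gamma)+o(1)$. Now $f_g\leqslant0$ everywhere and $f_g=-a$ outside $O$, so by \eqref{e.iterate}
\[
\mu_n(O)+\ee^{-na}\geqslant\int_G\ee^{nf_g}\,d\mu_n\geqslant\ee^{-nA(\gamma)+o(n)}.
\]
The term $\ee^{-na}$ is negligible because $a>A(\gamma)$.
\end{proof}

\begin{prop}[Upper bound]\label{p.upper}
If $F\subset G$ is closed and $0<a<\inf_FJ$, then there is a constant $C$ such that $\mu_n(F)\leqslant\ee^{C-na}$ for all $n$.
\end{prop}

\begin{proof}
The set $M:=\{J\leqslant a\}$ is compact and disjoint from $F$. Hence $FM^{-1}$ is closed and does not contain $e$. Choose a smooth $f:G\to[0,a]$ with $f(e)=0$ which equals $a$ on $FM^{-1}$ and outside some compact set. For fixed $n$ and $0\leqslant k\leqslant n$, define
\[
W_k(x):=\min\Big\{a,\ \inf_{\gamma\in\Gamma_{k/n}}\big(A(\gamma)+f_{\gamma(k/n)}(x)\big)\Big\}.
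\]
This function takes values in $[0,a]$. It is Borel because an infimum of continuous functions is upper semicontinuous. Since $f\geqslant0$, discarding the paths with $A(\gamma)>a$ does not change $W_k$. For $k=n$ the remaining paths end in $M$, so $W_n=a$ on $F$. Also $W_0(e)=f(e)=0$.

It is enough to find $C\geqslant0$, independent of $n$ and $k$, such that
\begin{equation}\label{e.super}
T_nW_{k+1}\leqslant W_k+Cn^{-2},\qquad0\leqslant k<n.
\end{equation}
Indeed, iterating \eqref{e.super} gives $T_n^nW_n(e)\leqslant C/n$, and then $\ee^{na}\mu_n(F)\leqslant\ee^C$ by \eqref{e.iterate}.

To prove \eqref{e.super}, fix $x\in G$ and $\gamma\in\Gamma_{k/n}$ with $A(\gamma)\leqslant a$. Set
\[
h:=\gamma(k/n),\quad\lambda:=p(x,h),\quad v:=\nabla\Lambda(\lambda),\quad h':=h\exp(v/n),
\]
and prolong $\gamma$ by the segment $s\mapsto h\exp(sv)$, $0\leqslant s\leqslant1/n$. By Lemma~\ref{l.good}, $h$ lies in a compact set depending only on $a$. By Lemma~\ref{l.step}, $\lambda$ and hence $v$ are then bounded independently of $x,\gamma,k,n$. So all of these segments lie in one compact set $K$, to which we apply Lemma~\ref{l.step} again.

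The prolonged path belongs to $\Gamma_{(k+1)/n}$, so $W_{k+1}\leqslant A(\gamma)+\frac1n\Lambda^\ast(v)+f_{h'}$ on all of $G$. Along the segment, $p(x,\cdot)=\lambda+O(1/n)$. Thus \eqref{e.step} and \eqref{e.path} give
\begin{align*}
T_nW_{k+1}(x)&\leqslant A(\gamma)+\frac1n\Lambda^\ast(v)+f_{h'}(x)+\frac1n\Lambda(p(x,h'))+O(n^{-2})\\
&=A(\gamma)+f_h(x)+\frac1n\big(\Lambda^\ast(v)-\langle\lambda,v\rangle+\Lambda(\lambda)\big)+O(n^{-2}),
\end{align*}
with constants independent of $x,\gamma,k,n$. The coefficient of $1/n$ in the last line is zero by the equality case of \eqref{e.FY}. Taking the infimum over $\gamma$, and noting that also $T_nW_{k+1}\leqslant a$, we obtain \eqref{e.super}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.good}, $J$ is a good rate function. Optimizing over $\gamma$ in Proposition~\ref{p.lower} gives the bound for open sets. The bound for a closed set $F$ is trivial if $\inf_FJ=0$, and otherwise follows by letting $a\uparrow\inf_FJ$ in Proposition~\ref{p.upper}.
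\end{proof}

\begin{remark}
The stratification served only to obtain \eqref{e.walk}. The same proof gives the LDP with rate function $J$ for $\exp(X_1/n)\cdots\exp(X_n/n)$ on any connected Lie group, with $\h$ any subspace of its Lie algebra. For $\h=\mathfrak g$ this is \cite[Theorem 4.1]{Versendaal} without the assumption that the increments are bounded.
\end{remark}

\subsection{The rate function for Gaussian random walks}

The following computation is the one in \cite{GMMW}.

\begin{proof}[Proof of Corollary~\ref{c.gauss}]
Here $\Lambda^\ast(v)=\frac12|v|^2$. By the Cauchy--Schwarz inequality, a path $\gamma\in\Gamma_1$ of length $\ell$ has $A(\gamma)\geqslant\frac12\ell^2$, with equality if its speed is constant. Every horizontal path can be reparametrized to have constant speed without changing its length or its endpoints \cite[Chapter 3]{ABB}. Taking the infimum over the paths ending at $g$ gives $J(g)=\frac12\rho_{cc}^2(e,g)$.
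\end{proof}

\end{document}
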